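\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.2cm, right=3.2cm]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\ord{{\rm ord}}
\newcommand\cF{\mathcal F}
\newcommand\cK{\mathcal K}
\newcommand\cX{\mathcal X}

\begin{document}
\title{A Kneser-Balandraud theorem for semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathbb A=(A,+)$ be a cancellative monoid, commutative or not, and $Y$ a finite subset of $A$ containing a unit. Let $d\ge 1$ be an integer such that $|X+Y|\le |X|+|Y|-d$ for some finite non-empty $X\subseteq A$. We prove that there are a finite subgroup $H$ and a set $Y_d\supseteq Y$, which is a disjoint union of cosets of conjugates of $H$, such that $|Y_d\setminus Y|\le |H|-d$ and $X+Y_d=X+Y$ for \textit{all} such $X$ at once. This is a common extension of theorems of Kneser, Balandraud and DeVos, and appears to be new already for finite groups. It removes the commutativity assumption from Tringali's Cauchy-Davenport theorem for semigroups and from its later sharpening. In particular, it proves his conjecture for two summands. For three or more summands we disprove the conjecture and give a sharp substitute. We also show that the assumption of a unit cannot be dropped.
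\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is about small sumsets in \textit{semigroups}. Our notation is essentially that of \cite{T1}, and we refer to \cite[Chapter 1]{Howie} for background.

Throughout, $\mathbb A=(A,+)$ is a semigroup. Semigroups and groups are written additively even when they are not commutative. For $X,Y\subseteq A$ we put $X+Y:=\{x+y:x\in X,\ y\in Y\}$, dropping the braces around singletons. We write $\langle Y\rangle$ for the subsemigroup generated by $Y$, and set $\ord(z):=|\langle z\rangle|$ for $z\in A$. We call $\mathbb A$ \textit{cancellative} if the maps $x\mapsto z+x$ and $x\mapsto x+z$ are injective for every $z\in A$. In that case $|X+Y|\ge\max(|X|,|Y|)$ for non-empty $X$ and $Y$, with equality if either set is infinite, so only finite summands will concern us.

If $\mathbb A$ is a monoid, then $0$ is its identity and $A^\times$ its group of units; otherwise $A^\times:=\emptyset$. The inverse of a unit $y$ is $-y$, and $x-y$ means $x+(-y)$. For $Y\subseteq A$, let
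\[
\omega(Y):=\sup_{y_0\in Y\cap A^\times}\ \inf_{y\in Y\setminus\{y_0\}}\ord(y-y_0),
\]
where $\sup\emptyset:=0$ and $\inf\emptyset:=\infty$. Lastly, the \textit{deficiency} of a pair of finite non-empty sets is
\[
\delta(X,Y):=|X|+|Y|-|X+Y|.
\]

The subject begins with the theorem of Cauchy \cite{Cauchy} and Davenport \cite{Dav} that $|X+Y|\ge\min(p,|X|+|Y|-1)$ for non-empty subsets of a group of prime order $p$. S.~Tringali \cite[Theorem 8]{T1} extended it as follows.

\begin{theorem}[Tringali's theorem]\label{th:tringali}
Let $\mathbb A$ be cancellative, and let $X,Y\subseteq A$ be finite and non-empty. If $\langle Y\rangle$ is commutative, then $|X+Y|\ge\min(\omega(Y),|X|+|Y|-1)$.
\end{theorem}

He asked whether commutativity is needed. In \cite{T2} he dispensed with it at the price of replacing $\omega(Y)$ by $\omega(X+Y)$, which can be much smaller, and conjectured that
\begin{equation}\label{eq:conj}
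|X_1+\cdots+X_n|\ge\min\Big(\max_{i}\omega(X_i),\ |X_1|+\cdots+|X_n|+1-n\Big)
\end{equation}
for all subsets $X_1,\ldots,X_n$ of a cancellative semigroup with $|X_i|\ge 2$. In \cite{T3} he sharpened Theorem \ref{th:tringali}: under the same hypotheses,
\begin{equation}\label{eq:HS}
|X+Y|\ge |X|+\min(\omega(Y),|Y|-1)
\end{equation}
unless $X+Y+Y=X+Y+y_0$ for some unit $y_0\in Y$. In groups, a bound of the form \eqref{eq:HS} is available without commutativity, by Y.O.~Hamidoune's generalization \cite{Ham92} of a theorem of Shatrowsky. However, a cancellative semigroup need not embed into a group \cite{Malcev}.

In commutative groups, inequalities of this kind are explained by a structural result of M.~Kneser \cite{Kneser}.

\begin{theorem}[Kneser's theorem]\label{th:kneser}
For finite non-empty subsets $X,Y$ of a commutative group, there is a finite subgroup $H$ with $|H|\ge\delta(X,Y)$ and $X+Y+H=X+Y$.
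\end{theorem}

This has been strengthened in two different directions. \'E.~Balandraud \cite{Bal} found that a period can be chosen in terms of one summand alone; see also \cite{HSZ}.

\begin{theorem}[Balandraud's theorem]\label{th:balandraud}
Let $Y$ be a finite non-empty subset of a commutative group, and suppose $\delta(X,Y)\ge 2$ for some finite non-empty $X$. Then there is a non-trivial finite subgroup $H$ such that $X+Y+H=X+Y$ for all such $X$.
\end{theorem}

Hamidoune, Serra and Z\'emor \cite{HSZ} extended part of the underlying theory to arbitrary groups, but their proof of Theorem \ref{th:balandraud} itself relies on Kneser's theorem. The latter fails without commutativity, by an example of J.E.~Olson (see \cite[Section 1]{DeVos}). A replacement was obtained by M.~DeVos \cite[Corollary 1.3]{DeVos} from his classification of all pairs of positive deficiency in groups.

\begin{theorem}[DeVos's theorem]\label{th:devos}
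For finite non-empty subsets $X,Y$ of a group, there is a finite subgroup $H$ with $|H|\ge\delta(X,Y)$ such that $X+Y$ is a union of cosets of conjugates of $H$.
\end{theorem}

DeVos also shows that $X$ and $Y$ can be enlarged to unions of such cosets without changing their sum, and that the complement of $X+Y$ is such a union \cite[Corollary 1.4]{DeVos}. There, the subgroup and the enlargements depend on both summands.

We prove a single statement on cancellative monoids that contains Theorems \ref{th:tringali}--\ref{th:devos}. The proof uses none of them; its only external ingredient is an inequality of Olson (Lemma \ref{lem:olson}).

\subsection*{Organization.}
Section \ref{sec:statements} states the main theorem and derives its first consequences. Section \ref{sec:prelim} contains three lemmas. In Section \ref{sec:transform} we study families of pairs that are closed under Kemperman's transform, and in Section \ref{sec:proof} we use them to prove the main theorem. Section \ref{sec:applications} deals with sums of several sets and with sets containing no unit.

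\section{The statement of the main results}\label{sec:statements}

We need two definitions. The first collects the elements that can be adjoined to $Y$ without altering any of its small sumsets.

\begin{definition}\label{def:hull}
Let $Y\subseteq A$ be finite and non-empty, and let $d$ be a positive integer. We denote by $\cX_d(Y)$ the family of all finite non-empty $X\subseteq A$ with $\delta(X,Y)\ge d$. The \textit{$d$-hull} of $Y$ is
\[
Y_d:=\{z\in A: X+z\subseteq X+Y\text{ for every }X\in\cX_d(Y)\}.
\]
\end{definition}

Thus $Y\subseteq Y_d$, and
\begin{equation}\label{eq:hull}
X+Y_d=X+Y\quad\text{for every }X\in\cX_d(Y).
\end{equation}

\begin{definition}\label{def:tiled}
Let $\mathbb A$ be a monoid, and let $H\subseteq K$ be subgroups of $A^\times$. A subset of $A$ is \textit{$(H,K)$-tiled} if it is a disjoint union, possibly empty, of sets of the form $H'+z$, where $z\in A$ and $H'$ is conjugate to $H$ in $K$. These sets are the \textit{tiles}. If $K=A^\times$, we just say \textit{$H$-tiled}.
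\end{definition}

\begin{theorem}\label{th:main}
Let $\mathbb A$ be a cancellative monoid, $Y$ a finite subset of $A$ containing a unit, and $d$ a positive integer with $\cX_d(Y)\ne\emptyset$. Then there is a finite subgroup $H$ of $A^\times$ such that $Y_d$ is $H$-tiled and
\begin{equation}\label{eq:main}
|Y_d\setminus Y|\le |H|-d.
\end{equation}
\end{theorem}

Both $H$ and the tiling depend only on $Y$ and $d$, and the sets $X$ in \eqref{eq:hull} need not contain units. By \eqref{eq:main}, every tile contains at least $d$ elements of $Y$. In a commutative group it follows that $Y_d=Y+H$, so the case $d=2$ gives Theorem \ref{th:balandraud}. Theorems \ref{th:kneser} and \ref{th:devos} are contained in the next corollary.

\begin{corollary}\label{cor:kneser}
Let $\mathbb A$ be a cancellative monoid, and let $X,Y\subseteq A$ be finite and non-empty, with $Y\cap A^\times\ne\emptyset$. Then there are a finite subgroup $H$ of $A^\times$ and an $H$-tiled set $Y^*\supseteq Y$ such that
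\[
X+Y^*=X+Y\quad\text{and}\quad |X+Y|\ge |X|+|Y^*|-|H|.
\]
\end{corollary}

\begin{proof}
Put $d:=\delta(X,Y)$. If $d\le 0$, take $H=\{0\}$ and $Y^*=Y$. Otherwise take $Y^*=Y_d$, and use \eqref{eq:hull} and \eqref{eq:main}.
\end{proof}

The link with $\omega(Y)$ is provided by a simple observation.

\begin{lemma}\label{lem:omega}
If $d\ge 2$ in Theorem \ref{th:main}, then $\omega(Y)\le |H|\le |Y_d|$.
\end{lemma}

\begin{proof}
Let $y_0\in Y$ be a unit. Its tile can be written as $H'+y_0$, and contains some $y\in Y\setminus\{y_0\}$. Then $y-y_0\in H'$, so $\ord(y-y_0)\le|H|$. The second inequality holds because $Y_d$ contains a tile.
\end{proof}

We can now answer the question raised in \cite{T1}.

\begin{corollary}\label{cor:CD}
If $\mathbb A$ is a cancellative semigroup and $X,Y\subseteq A$ are finite and non-empty, then
\[
|X+Y|\ge\min\big(\max(\omega(X),\omega(Y)),\ |X|+|Y|-1\big).
\]
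\end{corollary}

\begin{proof}
We may assume $\delta(X,Y)\ge 2$. If $Y$ contains no unit, then $\omega(Y)=0$. Otherwise $|X+Y|=|X+Y_2|\ge|Y_2|\ge\omega(Y)$ by \eqref{eq:hull} and Lemma \ref{lem:omega}. The same argument in the opposite semigroup gives $|X+Y|\ge\omega(X)$, because $x-x_0$ and $-x_0+x$ are conjugate, hence of equal order, when $x_0$ is a unit.
\end{proof}

Commutativity can be removed from the main result of \cite{T3} as well.

\begin{corollary}\label{cor:HS}
Let $\mathbb A$ be a cancellative semigroup, and let $X,Y\subseteq A$ be finite and non-empty. Then either \eqref{eq:HS} holds, or there are a unit $y_0\in Y$ and a finite subgroup $H'$ of $A^\times$ with $Y\subseteq H'+y_0$ and $X+Y=X+H'+y_0$.
\end{corollary}

\begin{proof}
If \eqref{eq:HS} fails, then $Y$ contains a unit $y_0$ and $d:=\delta(X,Y)\ge2$. By \eqref{eq:main} and Lemma \ref{lem:omega},
\[
|Y_d|-|H|\le |X+Y|-|X|<\omega(Y)\le|H|.
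\]
So $Y_d$ is a single tile $H'+y_0$, and we conclude by \eqref{eq:hull}.
\end{proof}

The following corollary, proved in Section \ref{sec:applications}, shows that the conjecture \eqref{eq:conj} is true precisely for $n\le 2$, and says what survives for larger $n$.

\begin{corollary}\label{cor:several}
Let $X_1,\ldots,X_n$ be finite non-empty subsets of a cancellative semigroup, where $n\ge2$. Let $\omega_1\le\cdots\le\omega_n$ be the values $\omega(X_i)$ arranged in non-decreasing order. Then
\[
|X_1+\cdots+X_n|\ge\min(\omega_2,\ |X_1|+\cdots+|X_n|+1-n).
\]
For no $n\ge 3$ can $\omega_2$ be replaced by $\omega_3$, even for subsets of a commutative group having at least two elements each.
\end{corollary}

\begin{remark}\label{rem:sharp}
Theorem \ref{th:main} cannot be improved in three respects.

First, \eqref{eq:main} is attained. If $Y$ contains $0$ and generates a finite group $H$, and $d=|Y|$, then $Y_d=H$ and $|Y_d\setminus Y|=|H|-d$.

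Second, conjugates are needed. Let $\mathbb A$ be the group of the maps $t\mapsto\pm t+c$ of $\mathbb Z/7\mathbb Z$ under composition, and put $Y:=\{g:g(0)\in\{0,1,3\}\}$ and $X:=\{-g:g\notin Y\}$, where $-g$ is the inverse map. A set $X+z$ avoids the stabilizer of the point $0$ exactly when $z\in Y$. Hence $\delta(X,Y)\ge2$ and $Y_2=Y$. But only the identity preserves $\{0,1,3\}$, so $H+Y\ne Y$ for every non-trivial subgroup $H$.

Third, the theorem is false for sets $Y$ without units, as Proposition \ref{prop:nounit} will show.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

Our first lemma moves the problem into a finite group. It adapts to monoids Hamidoune's theory of atoms \cite{Ham84}.

\begin{lemma}\label{lem:atom}
Let $\mathbb A$ be a cancellative monoid, and let $Y\subseteq A$ be finite with $0\in Y$. There is a finite subgroup $K$ of $A^\times$ with the following property. For every finite $X\subseteq A$ and $x\in X$, the set $X_x:=\{k\in K:x+k\in X\}$ satisfies
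\[
\delta(X,Y)\le\delta(X_x,Y)\le\delta(K,Y).
\]
\end{lemma}

\begin{proof}
For finite non-empty $X$, put
\[
\partial X:=|(X+Y)\setminus X|=|X+Y|-|X|=|Y|-\delta(X,Y).
\]
By cancellativity, $\partial(a+X)=\partial X$ for every $a\in A$. If $X\cap X'\ne\emptyset$, then
\begin{equation}\label{eq:submodular}
\partial(X\cap X')+\partial(X\cup X')\le\partial X+\partial X',
\end{equation}
because $(X\cap X')+Y\subseteq(X+Y)\cap(X'+Y)$ and $(X\cup X')+Y=(X+Y)\cup(X'+Y)$. Call a set an \textit{atom} if it minimizes $\partial$ and has least cardinality subject to this. By \eqref{eq:submodular}, two atoms that meet are equal.

Take an atom $F$ and an element $f\in F$, and let $K:=\{a\in A:f+a\in F\}$. Then $0\in K$, $|K|\le|F|$, and
\[
f+\big((K+Y)\setminus K\big)\subseteq(F+Y)\setminus F.
\]
So $K$ is an atom. For $k\in K$, the atoms $k+K$ and $K$ both contain $k$, and therefore coincide. Thus $K$ is a submonoid in which every element has a right inverse, that is, a subgroup of $A^\times$.

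Finally, $x+X_x=X\cap(x+K)$. Since $x+K$ minimizes $\partial$, applying \eqref{eq:submodular} with $X'=x+K$ gives $\partial K\le\partial X_x\le\partial X$.
\end{proof}

Next we quote Olson's inequality \cite{Olson}; see also \cite[Theorem 2.5]{EL}, where the summands appear in the opposite order.

\begin{lemma}[Olson]\label{lem:olson}
Let $P,Q$ be finite non-empty subsets of a group, with $0\in P$. Then either $P+P+Q=P+Q$ or $|P+Q|\ge|Q|+\frac12|P|$.
\end{lemma}

We need it only through the following standard consequence.

\begin{lemma}\label{lem:onecoset}
Let $P,Q$ be non-empty subsets of a finite group $G$ with $0\in P$ and $\delta(P,Q)\ge1$, and put $L:=\langle P\rangle$. There are $g_0\in G$ and a non-empty $Q_0\subseteq L$ with $\delta(P,Q_0)\ge\delta(P,Q)$ such that $P+Q$ is the union of $P+Q_0+g_0$ and of some right cosets of $L$ other than $L+g_0$.
\end{lemma}

\begin{proof}
Write $Q=\bigcup_{i=0}^r(Q_i+g_i)$, where the $Q_i$ are non-empty subsets of $L$ and the cosets $L+g_i$ are distinct. The numbers $e_i:=|P+Q_i|-|Q_i|$ are non-negative, and their sum is $|P|-\delta(P,Q)<|P|$. If $P+Q_i\ne L$, then $P+P+Q_i\ne P+Q_i$ because $P$ generates $L$, so $e_i\ge\frac12|P|$ by Lemma \ref{lem:olson}. This happens for at most one index, and we may assume $P+Q_i=L$ for all $i\ge1$. Lastly, $\delta(P,Q_0)=|P|-e_0\ge\delta(P,Q)$.
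\end{proof}

\section{The Kemperman transform revisited}\label{sec:transform}

In this section $G$ is a finite group. Given a non-empty $D\subseteq G$, a \textit{$D$-pair} is a pair $(P,Q)$ of non-empty subsets of $G$ with $P+Q\subseteq D$. Its \textit{weight} is $|P|+|Q|$. Its \textit{shifts} are the pairs $(P+g,-g+Q)$ with $g\in G$; they have the same weight and the same sumset.

Two $D$-pairs $(P_1,Q_1)$ and $(P_2,Q_2)$ \textit{cross} if $P_1\cap P_2$ and $Q_1\cap Q_2$ are both non-empty. In that case their \textit{transforms}
\[
(P_1\cap P_2,\ Q_1\cup Q_2)\quad\text{and}\quad(P_1\cup P_2,\ Q_1\cap Q_2)
\]
are $D$-pairs, with the same total weight as the two original pairs. Applied to a pair and one of its shifts, this is the transform of J.H.B.~Kemperman \cite{Kemp}; the general form is the uncrossing operation used throughout \cite{DeVos}. We call a family of $D$-pairs \textit{closed} if it contains all shifts of its members, and both transforms of any two members that cross.

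Kemperman's transform tends to shrink the sumset. The next proposition, which is the heart of the paper, goes the other way and merges several sumsets into one. Its role is similar to that of the lemma on unions of periodic sets in the classical proofs of Kneser's theorem. Allowing arbitrary closed families is what makes the induction work.

\begin{proposition}\label{prop:merge}
Let $D\subseteq G$ be non-empty, $\cF$ a closed family of $D$-pairs, and $d$ a positive integer. Suppose that each element of $D$ lies in the sumset of a member of $\cF$ of weight at least $|D|+d$. Then there is $(P,Q)\in\cF$ of weight at least $|D|+d$ such that $P+Q=D$ and one of $P$, $Q$ is contained in a subgroup of order at most $|D|$.
\end{proposition}

\begin{proof}
We use induction on $|D|$.

\smallskip
\textit{Step 1: an extremal pair.} This step is the classical argument of Kemperman and Olson. Let $w_0\ge|D|+d$ be the largest weight in $\cF$. Among the members of weight $w_0$, choose $(H,E)$ with $\min(|H|,|E|)$ least. The statement is unchanged if we pass to the opposite group and reverse all pairs, so we may assume $|H|\le|E|$. After a shift we may also assume $0\in H$. Then $E\subseteq D$ and $|E|>\frac12|D|$.

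Let $h\in H$. The subsets $E$ and $h+E$ of $D$ must meet, and $0\in H\cap(H-h)$. So $(H,E)$ crosses its shift $(H-h,h+E)$, and by maximality both transforms have weight $w_0$. One of them is $(H\cap(H-h),E\cup(h+E))$. The choice of $(H,E)$ forces $H-h=H$, and then $h+E=E$. Hence $H$ is a subgroup and $H+E=E$.

If $E=D$, the pair $(H,E)$ is as required. So suppose that $D':=D\setminus E$ is non-empty. From $w_0\ge|D|+d$ we get
\begin{equation}\label{eq:small}
|D'|<|H|.
\end{equation}

\smallskip
\textit{Step 2: a closed family of $D'$-pairs.} Say that a $D'$-pair $(P,Q)$ is
\begin{itemize}
\item of \textit{left type} if there is $S\subseteq G$ such that $p+S=E$ for all $p\in P$, and $(P,Q\cup S)\in\cF$;
\item of \textit{right type} if there is $T\subseteq G$ such that $T+q=E$ for all $q\in Q$, and $(P\cup T,Q)\in\cF$.
\end{itemize}
We call $(P,Q\cup S)$, respectively $(P\cup T,Q)$, an \textit{extension} of $(P,Q)$. Since $P+Q$ avoids $E$, we have $S\cap Q=\emptyset$, respectively $T\cap P=\emptyset$. So an extension has weight $|P|+|Q|+|E|$ and sumset $(P+Q)\cup E$.

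Let $\cF'$ be the family of $D'$-pairs of either type. We claim that it is closed. Shifts clearly preserve each type. Let $(P_1,Q_1)$ and $(P_2,Q_2)$ be members of $\cF'$ that cross. Pick $p\in P_1\cap P_2$ and $q\in Q_1\cap Q_2$, and put $S:=-p+E$ and $T:=E-q$. These are the only sets by which either pair can be extended, and
\[
S\cap(Q_1\cup Q_2)=T\cap(P_1\cup P_2)=\emptyset.
\]
If both pairs are of left type, the transforms of their extensions are
\[
(P_1\cap P_2,\ Q_1\cup Q_2\cup S)\quad\text{and}\quad(P_1\cup P_2,\ (Q_1\cap Q_2)\cup S).
\]
These lie in $\cF$, so both transforms of the original pairs are of left type. The case of two pairs of right type is symmetric. If, say, the first pair is of left type and the second of right type, the transforms of $(P_1,Q_1\cup S)$ and $(P_2\cup T,Q_2)$ are
\[
(P_1\cap P_2,\ Q_1\cup Q_2\cup S)\quad\text{and}\quad(P_1\cup P_2\cup T,\ Q_1\cap Q_2).
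\]
So one transform of the original pairs is of left type and the other of right type. This proves the claim.

\smallskip
\textit{Step 3: each $g\in D'$ lies in the sumset of a member of $\cF'$ of weight at least $|D'|+d$.} Among the pairs $(P,Q)\in\cF$ with $g\in P$ and $0\in Q$, choose one of largest weight $w$ and, subject to this, with $|P|$ largest. By the hypothesis and a shift, such pairs exist and $w\ge|D|+d$. Note that $P\subseteq D$. There are two cases.

Suppose first that $g+Q$ meets $E$, and put $S:=-g+E$. Then $(P,Q)$ crosses the shift $(H+g,S)$ of $(H,E)$. Neither transform has weight above $w_0$, so both have weight at least $w$. One of them is $(P',Q\cup S)$, where $P':=P\cap(H+g)$. For every $p\in P'$ we have $p+S=E$, and hence $p+(Q\setminus S)\subseteq D'$. Moreover $g\in P'$, and $0\in Q\setminus S$ because $g\notin E$. Thus $(P',Q\setminus S)$ is a $D'$-pair of left type whose sumset contains $g$. Its weight is at least $w-|E|\ge|D'|+d$.

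Suppose now that $g+Q\subseteq D'$. By \eqref{eq:small},
\[
|D\setminus P|\le|Q|-d<|D'|<|H|.
\]
So for each $e\in E$ the coset $H+e\subseteq D$ meets $P$. As $0\in Q\cap(-e+E)$, the pairs $(P,Q)$ and $(H+e,-e+E)$ cross. As before, the transform
\[
(P\cup(H+e),\ Q\cap(-e+E))
\]
has weight at least $w$. Its first set contains $g$ and its second set contains $0$. By the choice of $(P,Q)$, its weight is $w$ and its first set is $P$, so its second set is $Q$. Since $e\in E$ was arbitrary, we obtain $E\subseteq P$ and $E+Q\subseteq E$. Hence $E+q=E$ for all $q\in Q$, and $(P\setminus E)+Q\subseteq D'$. Thus $(P\setminus E,Q)$ is a $D'$-pair of right type, with $T=E$. Its sumset contains $g$, and its weight is $w-|E|\ge|D'|+d$.

\smallskip
\textit{Step 4: conclusion.} By the induction hypothesis, some $(P,Q)\in\cF'$ has sumset $D'$ and weight at least $|D'|+d$. An extension of it belongs to $\cF$, and has sumset $D$ and weight at least $|D|+d$. If $(P,Q)$ is of left type, shift it so that $0\in P$. Then $S=E$, so the first set $P$ of the extension lies in the subgroup $\{a\in G:a+E=E\}$, whose order is at most $|E|\le|D|$. The right type is symmetric.
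\end{proof}

The last clause of Proposition \ref{prop:merge} allows a descent to proper subgroups, which produces the tilings.

\begin{proposition}\label{prop:tiling}
Let $K$ be a subgroup of $G$, and let $P\subseteq K$ and $Q\subseteq G$ be non-empty sets with $\delta(P,Q)\ge d$, where $d$ is a positive integer. Then $G\setminus(P+Q)$ is $(H,K)$-tiled for some subgroup $H$ of $K$ with $|H|\ge d$.
\end{proposition}

\begin{proof}
We use induction on $|G|$. Suppose first that $K\ne G$. After a shift by an element of $K$, we may assume $0\in P$. Take $L\subseteq K$, $Q_0$ and $g_0$ as in Lemma \ref{lem:onecoset}. Apply the induction hypothesis to $(P,Q_0)$, with $L$ in the role of both $G$ and $K$. It shows that $L\setminus(P+Q_0)$ is $(H,L)$-tiled for some subgroup $H$ of $L$ with $|H|\ge d$. Now $G\setminus(P+Q)$ is the disjoint union of $(L\setminus(P+Q_0))+g_0$ and of some right cosets of $L$, each of which splits into right cosets of $H$. So it is $(H,K)$-tiled.

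Suppose next that $K=G$, and put $D:=P+Q$. If $D=G$, take $H=G$, noting that $d\le|P|\le|G|$. Otherwise, apply Proposition \ref{prop:merge} to the family of all $D$-pairs. It lets us assume that $P$ or $Q$ lies in a proper subgroup, while keeping $P+Q=D$ and $\delta(P,Q)\ge d$. If $P$ does, the previous paragraph applies. If $Q$ does, that paragraph applies to the pair $(Q,P)$ in the opposite group, and partitions $G\setminus D$ into left cosets $g+H'$ of conjugates of a subgroup $H$ with $|H|\ge d$. Since $g+H'=(g+H'-g)+g$, the set $G\setminus D$ is again $(H,G)$-tiled.
\end{proof}

\section{The proof of the main theorem}\label{sec:proof}

The plan is to express the complement of $Y_d$, inside a suitable finite set, as a union of sumsets. We then merge them by Proposition \ref{prop:merge} and apply Proposition \ref{prop:tiling}.

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $y_0\in Y$ be a unit. Replacing $Y$ by $Y-y_0$ leaves $\cX_d(Y)$ unchanged and turns $Y_d$ into $Y_d-y_0$. Since right translation by a unit preserves tilings, we may assume $0\in Y$.

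Take $K$ as in Lemma \ref{lem:atom}, and let $\cK$ be the family of all $X\in\cX_d(Y)$ with $0\in X\subseteq K$. Since $\cX_d(Y)\ne\emptyset$, the lemma gives $K\in\cK$. We claim that
\begin{equation}\label{eq:intersection}
Y_d=\bigcap_{X\in\cK}(X+Y).
\end{equation}
The left side is contained in the right side because every $X\in\cK$ contains $0$. Conversely, let $z$ belong to the right side, and take $X\in\cX_d(Y)$ and $x\in X$. Then $X_x\in\cK$ by Lemma \ref{lem:atom}, so $x+z\in x+X_x+Y\subseteq X+Y$. Hence $z\in Y_d$.

In particular, $Y_d$ is contained in the finite set $W:=K+Y$. If $Y_d=W$, then $H=K$ will do, since $W$ is a disjoint union of sets $K+y$ and
\[
|W\setminus Y|=|K|-\delta(K,Y)\le|K|-d.
\]
So assume $Y_d\ne W$, and put $d':=d+|Y_d\setminus Y|$.

The set $W$ may contain non-units, so we transfer it to a group. Write $W$ as a disjoint union of sets $K+u_i$, indexed by $i\in\mathbb Z/m\mathbb Z$. Let $G:=K\times\mathbb Z/m\mathbb Z$, and identify $K$ with $K\times\{0\}$. By cancellativity, the rule $\varphi(k+u_i):=(k,i)$ defines a bijection $\varphi:W\to G$, and
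\begin{equation}\label{eq:equivariant}
\varphi(k+u)=k+\varphi(u)\quad\text{for all }k\in K,\ u\in W.
\end{equation}
Let $D:=\varphi(W\setminus Y_d)$, and let $\cF$ be the family of all $D$-pairs $(P,Q)$ for which $P$ lies in a single right coset of $K$. This family is closed, because right cosets that meet are equal.

Let $z\in W\setminus Y_d$. By \eqref{eq:intersection}, there is $X\in\cK$ such that $z$ belongs to $Z:=W\setminus(X+Y)$. For $x\in X$ and $u\in Z$, the element $-x+u$ lies in $W$. It does not lie in $Y_d$, for otherwise $u\in X+Y_d=X+Y$. Writing $-X:=\{-x:x\in X\}$, we conclude from \eqref{eq:equivariant} that $(-X,\varphi(Z))\in\cF$. The sumset of this pair contains $\varphi(z)$, since $0\in X$. As $X+Y\subseteq W$, its weight is
\[
|X|+|W|-|X+Y|\ge|W|-|Y|+d=|D|+d'.
\]

Proposition \ref{prop:merge} therefore applies with $d'$ in place of $d$. It yields $(P,Q)\in\cF$ with $P+Q=D$ and $\delta(P,Q)\ge d'$, and after a shift we have $P\subseteq K$. By Proposition \ref{prop:tiling}, the set $G\setminus D=\varphi(Y_d)$ is $(H,K)$-tiled for some subgroup $H$ of $K$ with $|H|\ge d'$. By \eqref{eq:equivariant}, $Y_d$ is $(H,K)$-tiled too. Finally, the inequality $|H|\ge d'$ is exactly \eqref{eq:main}.
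\end{proof}

\section{A couple of applications}\label{sec:applications}

We begin with sums of several sets.

\begin{proof}[Proof of Corollary \ref{cor:several}]
Choose $j$ with $\omega(X_j)=\omega_1$. For $i\ne j$ and every finite non-empty set $S$, Corollary \ref{cor:CD} shows that both $|S+X_i|$ and $|X_i+S|$ are at least $\min(\omega_2,|S|+|X_i|-1)$. The inequality follows if we start from $X_j$, add $X_{j+1},\ldots,X_n$ one at a time on the right, and then add $X_{j-1},\ldots,X_1$ on the left.

For the second assertion, let $n\ge3$, and in $(\mathbb Z/2\mathbb Z)\times\mathbb Z$ take
\[
X_1=X_2=\{(0,0),(1,0)\},\qquad X_3=\cdots=X_n=\{(0,0),(0,1),(1,1)\}.
\]
Then $\omega_3=\infty$ and $|X_1|+\cdots+|X_n|+1-n=2n-1$. However, the sumset is $(\mathbb Z/2\mathbb Z)\times\{0,\ldots,n-2\}$, which has $2n-2$ elements.
\end{proof}

Our second application concerns a problem from the closing remarks of \cite{T3}: to modify $\omega(Y)$ so that it remains informative when there are no units. For the inequality of Theorem \ref{th:tringali}, this can be done under the hypotheses of that theorem. For finite non-empty $Y$, put
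\[
\tilde\omega(Y):=\max_{y_0\in Y}\ \inf\{n\ge1: ny=ny_0\text{ for some }y\in Y\setminus\{y_0\}\}.
\]
If $\mathbb A$ is cancellative and $\langle Y\rangle$ is commutative, then $\tilde\omega(Y)\ge\omega(Y)$.

\begin{proposition}\label{prop:commutative}
Let $\mathbb A$ be a cancellative semigroup, and let $X,Y\subseteq A$ be finite and non-empty, with $\langle Y\rangle$ commutative. Then $|X+Y|\ge\min(\tilde\omega(Y),|X|+|Y|-1)$.
\end{proposition}

\begin{proof}
Let $S:=\langle Y\rangle$, and let $G$ be the group of differences of $S$. Then $\tilde\omega(Y)$ is the value of $\omega(Y)$ computed in $G$. On $A\times S$, declare $(a,s)\sim(b,t)$ if $a+t=b+s$. This is an equivalence relation, as $S$ is commutative and $\mathbb A$ is cancellative. The group $G$ acts on the right on the classes by $[a,s]+(u-v):=[a+u,s+v]$. The action is free, since $a+u+s=a+s+v$ forces $u=v$. The map $a\mapsto[a+s,s]$ does not depend on $s$, is injective, and commutes with adding elements of $S$ on the right.

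Splitting the image of $X$ among the orbits, we thus obtain non-empty sets $X_1,\ldots,X_r\subseteq G$ with $|X|=\sum_i|X_i|$ and $|X+Y|=\sum_i|X_i+Y|$. Now apply Corollary \ref{cor:CD} in $G$ to $X_1+Y$, and use $|X_i+Y|\ge|X_i|$ for $i\ge2$.
\end{proof}

Both $\omega$ and $\tilde\omega$ locate the obstruction to the bound $|X|+|Y|-1$ in the two-element subsets of $Y$. With neither units nor commutativity, this is no longer possible.

\begin{proposition}\label{prop:nounit}
For every prime $p\ge5$, there is a cancellative monoid $\mathbb A$ with $A^\times=\{0\}$ such that:
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{it:two} $|X+Y|\ge|X|+|Y|-1$ whenever $X$ is finite and non-empty and $|Y|=2$;
\item\label{it:big} there are $X,Y\subseteq A$ with $|X|=|Y|=p-1$ and $|X+Y|=p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take letters $a_i$ and $b_j$ indexed by the non-zero residues modulo $p$, and letters $c_k$ indexed by all residues. \textit{Reduce} a word by replacing each factor $a_ib_j$ with $c_{i+j}$. Such factors do not overlap, and a replacement creates no new ones. So the reduced words form a monoid $\mathbb A$ under concatenation followed by reduction, and the empty word is its only unit.

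Adding $b_j$ on the right either appends $b_j$ or changes a final $a_i$ into $c_{i+j}$, and adding any other letter just appends it. All these maps are injective. The same is true on the left, so $\mathbb A$ is cancellative. The set $X$ of all $a_i$ and the set $Y$ of all $b_j$ satisfy \ref{it:big}.

If \ref{it:two} fails, then $X+u=X+v$ for a finite non-empty $X$ and some $u\ne v$. Let $\pi$ be the homomorphism from $\mathbb A$ to the free monoid on $\{a,b\}$ given by $a_i\mapsto a$, $b_j\mapsto b$ and $c_k\mapsto ab$. A reduced word is determined, up to its subscripts, by its image under $\pi$. Comparing the longest words of $\pi(X+u)$ and $\pi(X+v)$, we see that $\pi(u)$ and $\pi(v)$ have the same length.

Given $x\in X$, choose $x'\in X$ with $x+u=x'+v$. Then $\pi(x)=\pi(x')$ and $\pi(u)=\pi(v)$. As $u\ne v$, a reduction must take place in both sums. Comparing letters, we get
\[
x=ta_i,\quad x'=ta_{i'},\quad u=b_jw,\quad v=b_{j'}w,
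\]
for some words $t,w$, where $j\ne j'$ and $i'=i+j-j'$. So every word of $X$ ends with some $a_i$, and the set of the indices $i$ that occur is stable under adding the fixed non-zero residue $j-j'$. It must then contain $0$, a contradiction.
\end{proof}

The pair in \ref{it:big} has deficiency $p-2\ge3$, although $A^\times$ is trivial. Hence Theorem \ref{th:main} and Corollary \ref{cor:kneser} both fail if $Y$ is not required to contain a unit.

\end{document}
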